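# The condensed homotopy type without exodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine, Holzschuh, Lara, Mair, Martini and Wolf proved that the condensed homotopy type of a scheme satisfies integral hyperdescent and fits into the expected fiber sequences. Their proofs pass through the Galois category of the scheme. In the first part of this paper, we derive these theorems directly from the definition, using three short lemmas on w-strictly local schemes.

In the second part, we show by Kummer theory that the condensed fundamental group of the affine line is nontrivial. We also recover the comparison with the proétale fundamental group.

## 1 Introduction

### 1.1 Motivation and overview

For a scheme $X$, write $\mathrm{Sh}(X)$ for its hypercomplete proétale $\infty$-topos and $\mathcal W_X$ for the category of w-contractible weakly étale $X$-schemes. The *condensed homotopy type* of $X$ is the condensed anima
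$$\Pi(X)=\operatorname*{colim}_{W\in\mathcal W_X}\pi_0(W).$$
Its principal properties were established in [H+25]. There, $\Pi(X)$ is first identified with the classifying anima of the Galois category of [BGH18], by means of Wolf's proétale exodromy theorem [Wol22].

We prove the same properties without this identification. Our tool is the tautological geometric morphism
$$u\colon \mathrm{Sh}(X)\longrightarrow \mathrm{Cond}(\mathrm{Ani})_{/\Pi(X)}.$$
The functor $u^*$ is fully faithful with an explicit image, and both fiber sequences follow from this. For w-strictly local $X$, the functor $u_*$ behaves like a stalk functor. Integral descent can be checked on these stalks, where it becomes descent for profinite sets.

### 1.2 Results about the condensed homotopy type

The first three results are [H+25, Theorems 1.1–1.3].

**Theorem 1.1 (fundamental fiber sequence).** *Let $f\colon X\to S$ be a morphism of qcqs schemes with $\dim S=0$. Let $\bar s\to S$ be a geometric point, algebraic over its image. Then $\Pi(X_{\bar s})\to\Pi(X)\to\Pi(S)$ is a fiber sequence of condensed anima.*

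The algebraicity of $\bar s$ is implicit in [H+25]. It cannot be dropped, since $\Pi(\mathbb P^1_{\mathbb C})\not\simeq\Pi(\mathbb P^1_{\overline{\mathbb Q}})$ by [H+25, §7.1].

**Theorem 1.2.** *Let $f\colon X\to S$ be a smooth proper morphism of qcqs schemes, $\bar s\to S$ a geometric point, and $\Sigma$ a nonempty set of primes invertible on $S$. Then the $\Sigma$-completion of $\Pi(X_{\bar s})\to\mathrm{fib}_{\bar s}\,\Pi(f)$ is an equivalence.*

An augmented simplicial scheme $X_\bullet\to X$ is an *integral hypercover* if, for all $n\ge0$, the map $X_n\to X$ is integral and $X_n\to(\mathrm{cosk}_{n-1}X_\bullet)_n$ is surjective. Coskeleta are taken over $X$.

**Theorem 1.3 (integral hyperdescent).** *For every integral hypercover $X_\bullet\to X$ of a qcqs scheme, the natural maps*
$$\mathrm{Sh}(X)\to\lim_{\Delta}\mathrm{Sh}(X_\bullet)\qquad\text{and}\qquad\operatorname*{colim}_{\Delta^{\mathrm{op}}}\Pi(X_\bullet)\to\Pi(X)$$
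*are equivalences.*

### 1.3 Results about the condensed fundamental group

Put $\pi_1^{\mathrm{cond}}(X,\bar x)=\pi_1(\Pi(X),\bar x)$. The next two results are [H+25, Theorems 1.8 and 1.9], the first of which is stated there for $k=\mathbb C$.

**Theorem 1.4.** *Let $k$ be a separably closed field, $\ell$ a prime invertible in $k$, and $\bar x\to\mathbb A^1_k$ a geometric point. Then $\pi_1^{\mathrm{cond}}(\mathbb A^1_k,\bar x)(*)$ surjects onto the nontrivial abelian group*
$$Q=\Big(\prod_{a\in k}\mu_\ell(k)\Big)\Big/\Big(\bigoplus_{a\in k}\mu_\ell(k)\Big).$$

**Theorem 1.5.** *If $X$ is qcqs with finitely many irreducible components, then for every geometric point $\bar x$ there is a natural isomorphism $\pi_1^{\mathrm{cond}}(X,\bar x)^{\mathrm{Noohi}}\cong\pi_1^{\text{proét}}(X,\bar x)$.*

We do not revisit the results of [H+25] on rings of continuous functions, on $\pi_0$ of general schemes, or on quasiseparated quotients.

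### 1.4 Related work

The proofs of all five theorems in [H+25] use exodromy. The table lists their other main ingredients and what replaces them here.

| Theorem | In [H+25] | Here |
|---|---|---|
| 1.1 | Galois categories of geometric fibers; locally cartesian localizations | $u^*$ is an equivalence in dimension $0$ |
| 1.2 | A profinite Quillen Theorem B, via internal straightening (Appendix B) | One sheaf lies in the image of $u^*$ |
| 1.3 | Right fibrations of profinite categories; a Künneth formula | A check on stalks |
| 1.4 | A refinement of Douady's theorem, via Riemann existence (Appendix C) | The $\ell$-th roots of the functions $t-a$ |
| 1.5 | Computation of $\pi_0$ via the prozariski topos | Generic points |

For Theorem 1.2 we use the same basechange theorems for étale sheaves [HHW24] as the original proof. No result of [H+25] is used in any proof.

Van Dobben de Bruyn [vDdB26] has since found a direct proof of exodromy. This shortens the first step of the original route. It does not recover the profinite structure on the Galois category, on which the original proofs of Theorems 1.2 and 1.3 rely. Mair [Mai26] uses Galois categories to compute $\pi_1^{\mathrm{cond}}(*)$ for Dedekind domains and to show that it is nontrivial for $\mathbb Z$. Holzschuh–Schmidt–Stix [HSS26] study related fibration questions for étale homotopy types.

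Several ideas below are borrowed.

- Checking descent on stalks is the classical method of [SGA4, Exposés V$^{\text{bis}}$ and VIII].
- Lemma 2.4 uses the henselization functor of [BS15, §2.2]. Closely related statements appear in [Lur18, §6.3], [Sch17, Lemma 14.5], [RTW26, §1.1] and [vDdB26, §2.3].
- The first assertion of Lemma 3.2 and its proof are from [H+25, §3.4].
- Full faithfulness of $u^*$ is deduced from exodromy in [H+25]. A version for lisse modules is in [HRS23, Appendix A].
- Detecting nontriviality in a product modulo a direct sum is due to [H+25], as is the outline of the proof of Theorem 1.5.

### 1.5 Linear overview

Section 2 contains the background and the three lemmas, and Section 3 studies $u$. Sections 4, 5 and 6 treat fiber sequences, integral descent and the fundamental group. They are independent of one another.

### 1.6 Conventions

We fix inaccessible cardinals $\delta<\epsilon$. Schemes and profinite sets are $\delta$-small, and sheaves take values in $\epsilon$-small anima. We write $\mathcal C=\mathrm{Cond}(\mathrm{Ani})$, and $\mathrm{Extr}$ for the category of extremally disconnected profinite sets. For $X$-schemes $Y$ and $W$, we put $Y_W=Y\times_XW$. The strict localization of $X$ at $\bar x$ is $X_{(\bar x)}$.

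## 2 Preliminaries

We first collect the facts that we take from the literature. We then prove the three lemmas.

### 2.1 Recollection on proétale sheaves

**Recollection 2.1.** An affine scheme is *w-strictly local* if its closed points form a closed subset and each connected component is the spectrum of a strictly henselian local ring [BS15, §2.2]. A morphism of such schemes is *w-local* if it preserves closed points. An affine scheme is *w-contractible* if all its weakly étale covers split. Equivalently, it is w-strictly local with $\pi_0$ in $\mathrm{Extr}$ [Stacks, Tag 0982].

1. Let $Z$ be affine and $T\to\pi_0Z$ a map of profinite sets. There is a weakly étale affine $Z$-scheme $Z\langle T\rangle$ with underlying space $|Z|\times_{\pi_0Z}T$ such that
$$\mathrm{Hom}_Z(V,Z\langle T\rangle)=\mathrm{Hom}_{\pi_0Z}(\pi_0V,T)$$
for affine $Z$-schemes $V$ [BS15, Lemma 2.2.8]. Its components are indexed by $T$ and map isomorphically onto components of $Z$. So it is w-strictly local if $Z$ is.

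2. (Olivier) A weakly étale local homomorphism from a strictly henselian local ring to a local ring is an isomorphism [Stacks, Tag 092Z]. In particular, the components of any $W\in\mathcal W_X$ are strict localizations of $X$.

3. Every qcqs scheme has a w-contractible weakly étale cover [BS15, Lemma 2.4.9]. If $X$ is affine, every $W\in\mathcal W_X$ is *proétale affine*, that is, a cofiltered limit of affine étale $X$-schemes. Indeed, $W$ is a retract of such a scheme by [BS15, Theorem 2.3.4].

**Recollection 2.2.** Since $\mathcal W_X$ is a basis on which covers split, $\mathrm{Sh}(X)$ is the $\infty$-category of presheaves on $\mathcal W_X$ that send finite coproducts to products [Aok23, Corollary A.7]. Limits and sifted colimits are therefore computed pointwise, and $\mathcal W_X$ generates under sifted colimits. The same holds for $\mathcal C$ and $\mathrm{Extr}$, and for their slices over a profinite set.

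We also use *descent*: in an $\infty$-topos, the slice over a colimit is the limit of the slices [HTT, Theorem 6.1.3.9].

The functor $\lim T_i\mapsto\lim(T_i\times X)$ on profinite sets induces a left exact left adjoint $\pi^*\colon\mathcal C\to\mathrm{Sh}(X)$, compatible with pullback in $X$. It satisfies
$$(\pi^*A)(W)=A(\pi_0W)\qquad(W\in\mathcal W_X),$$
since both sides preserve sifted colimits in $A$ and agree on $\mathrm{Extr}$. Hence $\pi^*$ has a left adjoint $\pi_\sharp$, with $\pi_\sharp W=\pi_0W$. By definition, $\Pi(X)=\pi_\sharp(1)$.

For $U$ weakly étale over $X$ we have $\mathrm{Sh}(U)=\mathrm{Sh}(X)_{/U}$, and so $\Pi(U)=\pi_\sharp U$. Pulling back $1=\operatorname{colim}_{W\in\mathcal W_X}W$ along any morphism $Y\to X$ gives
$$\Pi(Y)=\operatorname*{colim}_{W\in\mathcal W_X}\Pi(Y_W),\qquad \mathrm{Sh}(Y)=\lim_{W\in\mathcal W_X^{\mathrm{op}}}\mathrm{Sh}(Y_W).\tag{$\dagger$}$$

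### 2.2 Three lemmas on w-strictly local schemes

**Lemma 2.3.** *Let $V\to Z$ be a weakly étale w-local morphism of w-strictly local schemes. Then $V\to Z\langle\pi_0V\rangle$ is an isomorphism.*

*Proof.* Replacing $Z$ by $Z\langle\pi_0V\rangle$, we may assume that $\pi_0V=\pi_0Z$. The localization of $\mathcal O(Z)\to\mathcal O(V)$ at a maximal ideal is then the map between the rings of corresponding components. This map is local and weakly étale, so it is an isomorphism by Olivier's theorem. ∎

**Lemma 2.4.** *Let $V\to X$ be any morphism from a w-contractible scheme to an affine scheme.*

1. *There is an $X$-morphism $h\colon V\to H$ with $H\in\mathcal W_X$ that is w-local and bijective on $\pi_0$.*
2. *For every such $h$ and every $W\in\mathcal W_X$, the map $\mathrm{Hom}_X(H,W)\to\mathrm{Hom}_X(V,W)$ is bijective.*

*Proof.* Affine étale $X$-schemes are closed under finite limits, so those equipped with an $X$-morphism from $V$ form a cofiltered category. Let $H$ be its limit and $h\colon V\to H$ the induced map. By construction,
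$$\mathrm{Hom}_X(H,U)\xrightarrow{\ \sim\ }\mathrm{Hom}_X(V,U)\tag{$*$}$$
for affine étale $U$, and hence for proétale affine $U$. Taking $U=X\sqcup X$ shows that $h$ is bijective on clopen subsets, and so on $\pi_0$.

Choose a w-contractible cover $H'\to H$. Since $V$ is w-contractible, $h$ lifts to $H'$. By $(*)$, this lift yields a section of $H'\to H$. Thus $H$ is a retract of $H'$, and $H\in\mathcal W_X$.

To see that $h$ is w-local, let $v\in V$ be closed and let $U\subset H$ be an affine open containing $h(v)$. The open set $h^{-1}(U)$ contains the component of $v$. By quasicompactness, it contains $h^{-1}(C)$ for some clopen neighborhood $C$ of $h(v)$. So $h$ factors through the affine open
$$U'=(U\cap C)\sqcup(H\smallsetminus C).$$
By $(*)$, the inclusion $U'\subset H$ has a section, whence $C\subset U$. Thus every neighborhood of $h(v)$ contains the closed point $c$ of its component. This means that $h(v)\in\overline{\{c\}}=\{c\}$, which proves (1).

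Now let $V\to H_1$ be any morphism as in (1). By $(*)$, it factors through a map $H\to H_1$, which is weakly étale and bijective on $\pi_0$. This map is w-local, because every closed point of $H$ is the image of a closed point of $V$. So it is an isomorphism by Lemma 2.3, and (2) follows from $(*)$. ∎

**Lemma 2.5.** *Let $Z$ be w-strictly local.*

1. *If $Y\to Z$ is integral, then $Y$ is w-strictly local, and a point of $Y$ is closed if and only if its image is.*
2. *The functor $\pi_0$, from schemes integral over $Z$ to profinite sets over $\pi_0Z$, preserves finite limits and surjections.*

*Proof.* The assertion about closed points holds for every integral morphism. It shows that the closed points of $Y$ form a closed subset.

Let $\operatorname{Spec}R$ be a component of $Z$, with residue field $k$ and preimage $\operatorname{Spec}B\subset Y$. Then $B$ is a filtered union of finite $R$-algebras, each a finite product of strictly henselian local rings [Stacks, Tag 04GH]. A component of $\operatorname{Spec}B$ is a compatible choice of factors. Its ring is a filtered colimit of strictly henselian local rings along local maps, so it is strictly henselian. This proves (1).

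The residue field of this component is purely inseparable over $k$. Hence the fiber of $\pi_0Y\to\pi_0Z$ over $\operatorname{Spec}R$ is $\mathrm{Hom}_Z(\operatorname{Spec}k^{\mathrm{alg}},Y)$, which preserves finite limits in $Y$. Since a continuous bijection of profinite sets is an isomorphism, $\pi_0$ preserves finite limits. It clearly preserves surjections. ∎

# Part I. The condensed homotopy type

## 3 Monodromy and stalks

In this section we construct $u$, determine the image of $u^*$, and prove a basechange formula for $u_*$.

**Construction 3.1.** The functor $\pi_\sharp\colon\mathrm{Sh}(X)\to\mathcal C_{/\Pi(X)}$ has the right adjoint
$$u_X^*L=\pi^*L\times_{\pi^*\Pi(X)}1.$$
For $W\in\mathcal W_X$, adjunction gives
$$(u_X^*L)(W)=\mathrm{Map}_{/\Pi(X)}(\pi_0W,L).$$
As colimits are universal, $u_X^*$ preserves colimits and has a right adjoint $u_{X*}$. The construction is functorial in $X$, because $\pi^*$ is. In particular, $f^*u_X^*\simeq u_Y^*\,\Pi(f)^*$ for $f\colon Y\to X$.

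**Lemma 3.2.** *Let $Z$ be w-strictly local. Then the natural map $\Pi(Z)\to\pi_0Z$ is an equivalence, $u_Z^*$ is fully faithful, and*
$$(u_{Z*}F)(T)=F(Z\langle T\rangle)\qquad\text{for }T\in\mathrm{Extr}_{/\pi_0Z}.$$

*Proof.* Choose a hypercover $T_\bullet\to\pi_0Z$ with terms in $\mathrm{Extr}$. The functor $Z\langle-\rangle$ preserves finite limits and surjections, so $Z\langle T_\bullet\rangle\to Z$ is a hypercover by w-contractibles. Hence $\Pi(Z)=\operatorname{colim}T_\bullet=\pi_0Z$.

Comparing values on $\mathcal W_Z$ shows that $u_Z^*T=Z\langle T\rangle$, which gives the formula for $u_{Z*}$. It follows that $(u_{Z*}u_Z^*L)(T)=L(T)$, so the unit is an equivalence. ∎

**Corollary 3.3.** *A universal homeomorphism $Y\to X$ induces an equivalence $\Pi(Y)\simeq\Pi(X)$.*

*Proof.* By $(\dagger)$, we may assume that $X$ is w-contractible. Universal homeomorphisms are integral, so Lemmas 2.5 and 3.2 give $\Pi(Y)=\pi_0Y=\pi_0X=\Pi(X)$. ∎

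**Proposition 3.4 (monodromy).** *For every scheme $X$, the functor $u_X^*$ is fully faithful. A sheaf $F$ lies in its image if and only if $F$ inverts every morphism of $\mathcal W_X$ that is bijective on $\pi_0$.*

*Proof.* By $(\dagger)$ and descent, $u_X^*$ is the limit of the functors $u_W^*$ for $W\in\mathcal W_X$. These are fully faithful by Lemma 3.2. So $u_X^*$ is fully faithful, and $F$ lies in its image if and only if each counit $u_W^*u_{W*}(F|_W)\to F|_W$ is an equivalence.

At $V\in\mathcal W_W$, this counit is the restriction map $F(W\langle\pi_0V\rangle)\to F(V)$. It is induced by a morphism that is bijective on $\pi_0$, so the stated condition is sufficient. It is necessary by the formula for $(u_X^*L)(W)$. ∎

**Proposition 3.5 (stalks of a pullback).** *Let $g\colon Y\to Z$ be a w-local morphism of w-strictly local schemes. Then the exchange map*
$$\pi_0(g)^*\,u_{Z*}F\longrightarrow u_{Y*}\,g^*F$$
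*is an equivalence for every $F\in\mathrm{Sh}(Z)$.*

*Proof.* At $T\in\mathrm{Extr}_{/\pi_0Y}$, this is the map $F(Z\langle T\rangle)\to(g^*F)(Y\langle T\rangle)$. Both sides preserve sifted colimits in $F$, so we may assume that $F$ is represented by some $W\in\mathcal W_Z$. The map becomes
$$\mathrm{Hom}_Z(Z\langle T\rangle,W)\to\mathrm{Hom}_Z(Y\langle T\rangle,W).$$
This is bijective by Lemma 2.4(2), since $Y\langle T\rangle\to Z\langle T\rangle$ is w-local and bijective on $\pi_0$. ∎

## 4 Fiber sequences

Fix $f\colon X\to S$ and a geometric point $\bar s\to S$, and put $X_{(\bar s)}=X\times_SS_{(\bar s)}$. We reduce both fiber sequences to statements about one map of sheaves on $S$.

The object $\pi_\sharp S_{(\bar s)}$ is the point $\bar s\colon *\to\Pi(S)$. So the unit of $\pi_\sharp\dashv u_S^*$ gives a map
$$\eta\colon S_{(\bar s)}\to u_S^*(\bar s).$$
Since $u_S^*$ is fully faithful, $\pi_\sharp(\eta)$ is an equivalence.

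**Lemma 4.1.** *The natural map $\Pi(X_{(\bar s)})\to\mathrm{fib}_{\bar s}\,\Pi(f)$ is equivalent to $\pi_\sharp f^*(\eta)$.*

*Proof.* The equivalence $f^*u_S^*\simeq u_X^*\Pi(f)^*$ has a mate
$$c_G\colon\pi_\sharp f^*G\to\Pi(X)\times_{\Pi(S)}\pi_\sharp G\qquad(G\in\mathrm{Sh}(S)).$$
For $G=S_{(\bar s)}$, this is the natural map in the statement. For $G=u_S^*L$, it is an equivalence, because $u_S^*$ and $u_X^*$ are fully faithful. Now apply the naturality of $c$ to $\eta$. ∎

### 4.1 The fundamental fiber sequence

*Proof of Theorem 1.1.* Every $W\in\mathcal W_S$ has dimension $0$, so every morphism in $\mathcal W_S$ is w-local. By Lemma 2.3, those that are bijective on $\pi_0$ are isomorphisms. Proposition 3.4 now shows that $u_S^*$ is an equivalence. Hence so is $\eta$, and Lemma 4.1 gives $\Pi(X_{(\bar s)})\simeq\mathrm{fib}_{\bar s}\,\Pi(f)$.

Finally, $S_{(\bar s)}$ has a single point, and $\bar s$ is purely inseparable over it. So $X_{\bar s}\to X_{(\bar s)}$ is a universal homeomorphism, and Corollary 3.3 applies. ∎

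### 4.2 Smooth proper morphisms

**Recollection 4.2.** Call an anima $K$ *$\Sigma$-finite* if it is $\pi$-finite and the orders of its homotopy groups are products of primes in $\Sigma$. By definition, a map in $\mathcal C$ becomes an equivalence after $\Sigma$-completion exactly when $\mathrm{Map}(-,K)$ inverts it for all such $K$.

For qcqs $Y$, write $R\Gamma(Y,K)$ for the global sections of the constant *étale* sheaf with value $K$. We use three facts.

1. The functor $R\Gamma(-,K)$ sends cofiltered limits with affine transition maps to colimits. It satisfies arc-hyperdescent, and in particular proétale hyperdescent [HHW24, §3].
2. If $f$ is proper, then $R\Gamma(X_{(\bar s)},K)\to R\Gamma(X_{\bar s},K)$ is an equivalence. This is a case of Chough's nonabelian proper basechange theorem; see [HHW24, Corollary 2.39].
3. If $f$ is smooth and proper and $\Sigma$ is invertible on $S$, then every $S$-morphism $S_{(\bar t)}\to S_{(\bar s)}$ induces an equivalence $R\Gamma(X_{(\bar s)},K)\to R\Gamma(X_{(\bar t)},K)$ [HHW24, Proposition 2.49].

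*Proof of Theorem 1.2.* Fix a $\Sigma$-finite $K$. We use twice that equivalences of truncated sheaves on a profinite set are detected on stalks.

The sheaf $\pi^*K$ is constant, so for qcqs $Y$ there is a natural map
$$R\Gamma(Y,K)\to(\pi^*K)(Y)=\mathrm{Map}(\Pi(Y),K).$$
We claim that it is an equivalence. By hyperdescent, we may assume that $Y$ is w-contractible. Restricted to clopen subsets of $Y$, both sides define truncated sheaves on $\pi_0Y$. The right side is the constant sheaf $K$. The left side has stalks $K$ by 4.2(1), since the components of $Y$ are strictly local. This proves the claim.

Put $F=f_*\pi^*K$, so that $F(W)=R\Gamma(X_W,K)$. Let $V\to W$ be a morphism of $\mathcal W_S$ that is bijective on $\pi_0$. Restricting to clopen subsets again, $F(W)\to F(V)$ is the map on global sections of a map of truncated sheaves on $\pi_0W$. By 4.2(1), its stalk at $c$ is
$$R\Gamma(X\times_SW_c,K)\to R\Gamma(X\times_SV_c,K),$$
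where $W_c$ and $V_c$ are the components indexed by $c$. These are strict localizations of $S$, so this map is an equivalence by 4.2(3).

By Proposition 3.4, $F=u_S^*L$ for some $L$. Therefore
$$\mathrm{Map}(\pi_\sharp f^*\eta,K)=\mathrm{Map}(\eta,F)=\mathrm{Map}_{/\Pi(S)}(\pi_\sharp\eta,L)$$
is an equivalence. By Lemma 4.1, $\mathrm{Map}(-,K)$ inverts $\Pi(X_{(\bar s)})\to\mathrm{fib}_{\bar s}\,\Pi(f)$. It also inverts $\Pi(X_{\bar s})\to\Pi(X_{(\bar s)})$, by 4.2(2). ∎

## 5 Integral descent

We first show that a scheme integral over $X$ has enough stalks coming from $\mathcal W_X$.

**Lemma 5.1.** *Let $Y\to X$ be an integral morphism with $X$ affine, and let $\varphi$ be a morphism in $\mathrm{Sh}(Y)$. If $u_{Y_W*}(\varphi|_{Y_W})$ is an equivalence for all $W\in\mathcal W_X$, then so is $\varphi$.*

*Proof.* Let $V\in\mathcal W_Y$. Lemma 2.4 provides a w-local $X$-morphism $V\to W$ with $W\in\mathcal W_X$. The induced map $V\to Y_W$ is weakly étale, because both schemes are weakly étale over $Y$. It is w-local by Lemma 2.5(1). Thus $V\cong Y_W\langle\pi_0V\rangle$ by Lemma 2.3. By Lemma 3.2, $\varphi(V)$ is the value of $u_{Y_W*}(\varphi|_{Y_W})$ at $\pi_0V$. ∎

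*Proof of Theorem 1.3.* We begin with the statement about sheaves. By $(\dagger)$, we may assume that $X$ is affine. Write $\varepsilon_n\colon X_n\to X$ for the augmentation. The pullback functor
$$\varepsilon^*\colon\mathrm{Sh}(X)\to\lim_\Delta\mathrm{Sh}(X_\bullet)$$
has the right adjoint $\varepsilon_*(G_\bullet)=\lim_n\varepsilon_{n*}G_n$. We must show that the unit and the counit are equivalences.

Restriction along $W\in\mathcal W_X$ commutes with $\varepsilon_n^*$, with $\varepsilon_{n*}$ and with limits. So it carries the unit and counit to those of the integral hypercover $X_\bullet\times_XW\to W$. By Lemma 5.1, applied to $X$ and to each $X_n$, it remains to prove the following.

> If $X$ is w-contractible, then $u_{X*}$ inverts the unit, and $u_{X_n*}$ inverts the $n$-th component of the counit.

In this case, Lemma 2.5 shows that the $X_n$ are w-strictly local and that all structure maps are w-local. It also shows that $e\colon\pi_0X_\bullet\to\pi_0X$ is a hypercover of profinite sets. Since $\mathcal C$ is hypercomplete, descent gives an equivalence
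$$e^*\colon\mathcal C_{/\pi_0X}\xrightarrow{\ \sim\ }\lim_\Delta\mathcal C_{/\pi_0X_\bullet}.$$

Put $U^*=\lim_nu_{X_n}^*$, so that $\varepsilon^*u_X^*\simeq U^*e^*$. By Proposition 3.5, the functors $u_{X_n*}$ commute with pullback along the structure maps. Hence the right adjoint $U_*$ of $U^*$ is given degreewise by the $u_{X_n*}$. We obtain equivalences
$$u_{X*}\,\varepsilon_*\simeq e_*\,U_*\qquad\text{and}\qquad e^*\,u_{X*}\simeq U_*\,\varepsilon^*.$$
The first comes from passing to right adjoints. The second is its mate, and is an equivalence by Proposition 3.5 applied to each $\varepsilon_n$.

Being mates, these equivalences are compatible with units and counits. So $u_{X*}$ carries the unit of $\varepsilon^*\dashv\varepsilon_*$ to the unit of $e^*\dashv e_*$, and $U_*$ carries the counit to the counit. Both of these are invertible because $e^*$ is an equivalence. This proves the statement about sheaves.

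Now let $X$ be arbitrary and $A\in\mathcal C$. Full faithfulness of $\varepsilon^*$ gives
$$\mathrm{Map}(\Pi(X),A)=\mathrm{Map}_{\mathrm{Sh}(X)}(1,\pi^*A)=\lim_n\mathrm{Map}_{\mathrm{Sh}(X_n)}(1,\pi^*A)=\lim_n\mathrm{Map}(\Pi(X_n),A).$$
This is the statement about $\Pi$. ∎

# Part II. The condensed fundamental group

## 6 The affine line and the Noohi completion

Both remaining theorems need the following connectedness statement.

**Lemma 6.1.** *Let $X$ be a connected qcqs scheme with finitely many irreducible components. Then $\Pi(X)(T)$ is connected for every $T\in\mathrm{Extr}$.*

*Proof.* Let $\bar\xi_1,\dots,\bar\xi_r$ be the spectra of separable closures of the generic residue fields, and put $E=\coprod_i\bar\xi_i$. Then $\Pi(E)$ is a finite set.

Let $W\in\mathcal W_X$, and choose a w-contractible cover $V$ of the qcqs scheme $E_W$. Generizations lift along the flat map $W\to X$, so $\pi_0V\to\pi_0W$ is surjective. It therefore has a section, and $\pi_0W\to\Pi(X)$ factors through $\Pi(E)$. Thus $\Pi(E)\to\Pi(X)$ is an effective epimorphism.

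If the $i$-th and $j$-th irreducible components meet at $x$, then $\bar\xi_i$ and $\bar\xi_j$ both lift to $X_{(\bar x)}$. Since $\Pi(X_{(\bar x)})=*$, they define homotopic points of $\Pi(X)$. As $X$ is connected, all the $\bar\xi_i$ are homotopic. So a single point covers $\Pi(X)$, and the claim follows from the projectivity of $T$. ∎

### 6.1 The affine line

*Proof of Theorem 1.4.* Put $X=\operatorname{Spec}k[t]$. Since $k$ is infinite, $Q\neq1$. By Lemma 6.1, we may take $\bar x=\operatorname{Spec}\Omega$, where $\Omega$ is a separable closure of $k(t)$.

Let $R$ be a strictly henselian local $k[t]$-algebra. Consider families $(r_a)$ in $R$, defined for all but finitely many $a\in k$, such that
$$r_a^\ell=t-a.$$
Let $P(R)$ be the set of these families, where two are identified if they agree for all but finitely many $a$. Since $R$ is local, $t-a$ is a unit for all but at most one $a$. The $\ell$-th roots of a unit of $R$ form a $\mu_\ell(k)$-torsor. Hence $P(R)$ is a $Q$-torsor, functorially for all maps of $k[t]$-algebras.

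The category $\mathcal W_X$ has finite coproducts, so it is sifted. Thus $\Pi(X)(*)$ is the colimit in anima of the sets $\pi_0W$. In other words, it is the classifying anima of the category of pairs $(W,c)$, with $W\in\mathcal W_X$ and $c$ a component of $W$. The functor $(W,c)\mapsto P(\mathcal O(c))$ therefore induces a map $\Pi(X)(*)\to BQ$.

The scheme $\operatorname{Spec}\Omega$ is an object of this category, and its automorphisms give loops at $\bar x$. The composite
$$\mathrm{Gal}(\Omega/k(t))\to\pi_1^{\mathrm{cond}}(X,\bar x)(*)\to Q$$
describes the Galois action on $P(\Omega)$. So it is induced by the Kummer map
$$\mathrm{Gal}(\Omega/k(t))\to\prod_{a\in k}\mu_\ell(k),\qquad\sigma\mapsto(\sigma(r_a)/r_a)_a.$$
The elements $t-a$ are independent in $k(t)^\times/k(t)^{\times\ell}$, as their orders of vanishing show. By Kummer theory, this map surjects onto every finite subproduct. By compactness, it is surjective. ∎

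### 6.2 Recovering the proétale fundamental group

**Recollection 6.2.** For a condensed group $G$, let $G^{\mathrm{top}}$ be the universal topological group receiving a homomorphism from $G$. By universality, $G(*)\to G^{\mathrm{top}}$ is surjective. The *Noohi completion* $G^{\mathrm{Noohi}}$ is the automorphism group of the forgetful functor from continuous $G^{\mathrm{top}}$-sets to sets.

The group $\pi_1^{\text{proét}}(X,\bar x)$ is the automorphism group of the stalk functor $F\mapsto F(X_{(\bar x)})$ on the category $\mathrm{Loc}_X$ of locally constant proétale sheaves of sets [BS15, Definition 7.4.2]. Both automorphism groups carry the topology of pointwise convergence.

*Proof of Theorem 1.5.* The component of $\bar x$ is clopen, so we may assume that $X$ is connected. Put $G=\pi_1^{\mathrm{cond}}(X,\bar x)$. By Lemma 6.1 and descent, taking the fiber at $\bar x$ identifies the $0$-truncated objects $L$ of $\mathcal C_{/\Pi(X)}$ with condensed $G$-sets. We claim that $u_X^*$ identifies those with discrete fiber with $\mathrm{Loc}_X$.

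Suppose that the fiber of $L$ is a discrete set $M$. By Lemma 6.1, every map $\pi_0W\to\Pi(X)$ with $W\in\mathcal W_X$ factors through $\bar x$. So $(u_X^*L)|_W$ is constant with value $M$.

Conversely, let $F\in\mathrm{Loc}_X$. Each $W\in\mathcal W_X$ has a finite clopen partition on whose pieces $F$ is constant, so $F|_W$ lies in the image of $u_W^*$. By Proposition 3.4, $F=u_X^*L$ for a $0$-truncated $L$. Restricting to $W=X_{(\bar x)}$ and using full faithfulness of $u_W^*$, we see that the fiber of $L$ is the discrete set $F(X_{(\bar x)})$. This proves the claim.

The condensed automorphism group of a discrete set $M$ is represented by $\mathrm{Sym}(M)$ with the topology of pointwise convergence. So a $G$-action on $M$ is the same as a continuous $G^{\mathrm{top}}$-action. The two notions of equivariant map also agree, as both can be tested on $G(*)$.

Hence $\mathrm{Loc}_X$ is equivalent to the category of continuous $G^{\mathrm{top}}$-sets, compatibly with the functors to sets. Taking automorphism groups of these functors gives the theorem. ∎
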